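# A short proof of the Caviglia–De Stefani bound on the generators of prime ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caviglia and De Stefani proved that a homogeneous unmixed radical ideal of height $h$, over any field, has at most $h^{2^{j+1}-3}$ minimal generators of degree $j$. We give a short elementary proof by counting leading monomials in the quotient ring. The proof gives the smaller bound $(h+1)^{2^{j-1}}-1$ when $h,j\ge 2$, and it applies to every homogeneous ideal whose associated primes have height at most $h$.

## 1. Introduction

Let $k$ be any field, let $S=k[x_1,\dots,x_n]$ have the standard grading, and let $I\subsetneq S$ be a homogeneous ideal. The number of minimal generators of $I$ of degree $j$ is
$$\beta_j(I)=\dim_k I_j/S_1I_{j-1}.$$
Put $\beta_{\le j}=\beta_1+\dots+\beta_j$.

### Known results

A classical theorem attributed to Castelnuovo says that, over an algebraically closed field, a prime of height $h$ containing no linear form has $\beta_2\le\binom{h+1}{2}$. Caviglia and De Stefani obtained a bound for all degrees and all fields.

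**Theorem A** ([1, Theorems A and 4.2]). *If $I$ is unmixed and radical of height $h\ge1$, for instance prime, then $\beta_j(I)\le h^{2^{j+1}-3}$ for all $j\ge0$.*

To my knowledge, this is the best previous bound for general $j$, and the proof in [1] is the only previous proof. It has four parts:

1. a reduction to the syzygies of an almost complete intersection;
2. a degeneration by a partial reverse lexicographic order, with semicontinuity of Betti numbers;
3. a refinement of the Caviglia–Varbaro version of Buchberger's algorithm for weight orders;
4. a count of multigraded syzygies by means of an auxiliary free module $\Lambda$.

For quadrics, [1, Theorem B] gives $\beta_2\le 2h^2+h$. The same authors later proved the sharp bound $\beta_2\le h^2$, along with sharp bounds for the whole quadratic strand [3]. That proof uses a theorem of Chardin and the Mermin–Murai theorem on lex-plus-powers ideals.

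### What is new

We prove the following stronger form of Theorem A, using none of the four parts above.

**Theorem 1.** *Let $I\subsetneq S$ be any homogeneous ideal, and let $h$ be the largest height of an associated prime of $S/I$. Then for all $j\ge1$,*
$$\beta_{\le j}(I)\le (h+1)^{2^{j-1}}-1.$$

*Theorem 1 implies Theorem A.* We have $\beta_0=0$, and for $j=1$ both bounds equal $h$. An unmixed radical ideal of height one is principal. For $h,j\ge2$,
$$(h+1)^{2^{j-1}}\le h^{2^j}\le h^{2^{j+1}-3}.\qquad\square$$

Section 2 contains the entire proof of Theorem 1. It uses linear algebra, the basic properties of associated primes, and the formula $\operatorname{trdeg}_k S/P=n-\operatorname{ht}P$.

The idea is that $S/I$ is torsion-free over a polynomial subring in $n-h$ variables. This lets us give leading monomials to the elements of $S/I$ itself, rather than to those of an ideal. We then count pairs of elements. This count is the familiar count of S-pairs behind Buchberger's criterion [4, Chapter 15], which is also the source of the double exponentials in [1] and [2].

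Sections 3 and 4 are complements and are not needed for Theorem A. The first recovers the sharp bound $\beta_2\le h^2$ without assuming that $I$ is radical. The second shows that the exponent in Theorem 1 must grow exponentially with $j$, even for primes.

## 2. Proof of Theorem 1

Write $\beta_d=\beta_d(I)$ and $r=n-h$. Replacing $k$ by a rational function field $k(\xi)$ changes neither $h$ nor the $\beta_d$, so we assume that $k$ is infinite.

### Step 1. Leading monomials modulo $I$

There are linear forms $y_1,\dots,y_r$ that are algebraically independent modulo every associated prime $P$. To see this, choose them one at a time. The fraction field of $S/P$ has transcendence degree at least $r$. So for $i\le r$, the linear forms that become algebraic over $k(y_1,\dots,y_{i-1})$ in this field form a proper subspace of $S_1$. Take $y_i$ outside these finitely many subspaces.

Let $A=k[y_1,\dots,y_r]$, with fraction field $K$. No nonzero element of $A$ lies in an associated prime, so $S/I$ is a torsion-free $A$-module and embeds in $K\otimes_A S/I$. This $K$-vector space has at most countable dimension, so it embeds in $K[z]$, where $z$ is a new variable. We obtain an $A$-linear map
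$$\varphi:S\longrightarrow K[z]\qquad\text{with kernel } I.$$
It need not respect products or degrees.

Order the Laurent monomials in $y_1,\dots,y_r,z$ lexicographically. Define the leading monomial of a quotient of polynomials to be the quotient of their leading monomials. For $f\in S\setminus I$, let $\ell(f)$ be the leading monomial of $\varphi(f)$, and put
$$L_d=\{\ell(f): f\in S_d\setminus I\}.$$
After clearing denominators, the following are the usual facts about leading monomials of polynomials.

* **(a)** $\ell(mf)=m\,\ell(f)$ for every monomial $m\in A$.
* **(b)** If $\ell(f)=\ell(f')$, there is $c\in k^\times$ such that $f-cf'\in I$ or $\ell(f-cf')<\ell(f)$.
* **(c)** $|L_d|=\dim_k\varphi(S_d)=\dim_k(S/I)_d$, by Gaussian elimination.

### Step 2. Division

Call an element of $L_d$ *old* if it lies in $y_iL_{d-1}$ for some $i$, and *new* otherwise. For each $d$ and each new element of $L_d$, choose one form of degree $d$ with that leading monomial. In degree $0$, choose the form $1$. Let $t_d$ be the number of chosen forms of degree at most $d$.

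A *term* is an expression $mg$, where $m\in A$ is a monomial and $g$ is a chosen form. By (a) and induction on $d$, every element of $L_d$ is the leading monomial of a term of degree $d$. Since $L_d$ is finite, repeated use of (b) gives:

* **(d)** Every $f\in S_d\setminus I$ is congruent modulo $I_d$ to a $k$-linear combination of terms of degree $d$ whose leading monomials are at most $\ell(f)$.

The set $L_1$ has $n-\beta_1$ elements, of which exactly $r$ are old. Hence
$$t_1+\beta_1=h+1. \tag{1}$$

### Step 3. Counting pairs

We claim that
$$t_d+\beta_d\le t_{d-1}^{\,2}\qquad\text{for } d\ge2. \tag{2}$$

Let $G$ be the set of chosen forms of degree less than $d$, and put $t=|G|=t_{d-1}$. Let $V=S_d/S_1I_{d-1}$, and let $W\subseteq V$ be the image of $A_1S_{d-1}$. By (c),
$$\dim V=|L_d|+\beta_d .$$
We bound $\dim V/W$ and $\dim W$ separately.

*The quotient $V/W$.* By (d), the chosen forms of degree $e$ span $S_e$ modulo $I_e+A_1S_{e-1}$. Apply this to both factors of $S_d=S_1S_{d-1}$, noting that $I_1S_{d-1}\subseteq S_1I_{d-1}$. It follows that $V/W$ is spanned by products of two elements of $G\setminus\{1\}$, possibly equal. Therefore
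$$\dim V/W\le\binom t2. \tag{3}$$

*The subspace $W$.* By (d) in degree $d-1$, the space $W$ is spanned by the terms $mg$ of degree $d$ with $g\in G$. List these terms in weakly increasing order of leading monomial. Delete each one that is, in $V$, a linear combination of earlier ones. The survivors form a basis of $W$.

Suppose that two different survivors $mg$ and $m'g'$ have the same leading monomial. Then $g\ne g'$ by (a). Moreover, $m$ and $m'$ are coprime. Indeed, suppose that $y_i$ divides both. By (b) and (d), for some $c\in k^\times$ the form
$$(m/y_i)\,g-c\,(m'/y_i)\,g'$$
is congruent modulo $I_{d-1}$ to a linear combination, possibly empty, of terms of degree $d-1$ with leading monomials below $\ell(mg)/y_i$. Multiply by $y_i$. Then $mg-cm'g'$ is, in $V$, a linear combination of listed terms with leading monomials below $\ell(mg)$. So the later of $mg$ and $m'g'$ was deleted, a contradiction.

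For given $g$ and $g'$, the equation $m/m'=\ell(g')/\ell(g)$ has at most one solution in coprime monomials. Hence at most $\binom t2$ pairs of survivors share a leading monomial. Removing one member of each such pair leaves survivors with distinct leading monomials. These are all old, and $L_d$ has $|L_d|-(t_d-t)$ old elements. Therefore
$$\dim W\le |L_d|-(t_d-t)+\binom t2. \tag{4}$$

Adding (3) and (4) gives $t_d+\beta_d\le t+2\binom t2=t^2$, which is (2).

Finally, (2) gives
$$t_d+\beta_{\le d}\le t_{d-1}^2+\beta_{\le d-1}\le (t_{d-1}+\beta_{\le d-1})^2 .$$
By (1) and induction, $t_j+\beta_{\le j}\le(h+1)^{2^{j-1}}$. Since $t_j\ge1$, Theorem 1 follows. $\blacksquare$

## 3. The sharp bound for quadrics

Since $t_2\ge t_1$, (1) and (2) already give $\beta_2\le t_1^2-t_1\le h^2+h$. This improves [1, Theorem B]. A small change gives the sharp bound, which was proved for radical ideals in [3].

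**Proposition 2.** *If every associated prime of $S/I$ has height $h$, then $\beta_2(I)\le h^2$.*

*Proof.* Assume that $k$ is infinite, and put $R=S/I$. By Noether normalization, choose linear forms $y_1,\dots,y_r$, with $r=n-h$, so that $R$ is finite over $A=k[y_1,\dots,y_r]$. Every associated prime $P$ has $\dim S/P=r$, so $P\cap A=0$. Thus $R$ is torsion-free over $A$.

The $A$-module $R/A$ is also torsion-free. Indeed, $R\cap K=A$ inside $K\otimes_AR$, because $R$ is integral over $A$ and $A$ is integrally closed. We may therefore define $\ell$ as in Step 1, using an $A$-linear map with kernel $I+A$.

Put $s=\dim (R/A)_1=h-\beta_1$, and choose linear forms $g_1,\dots,g_s$ with distinct leading monomials. If two of the $rs$ products $y_ig_a$ have the same leading monomial, they involve different $y$'s and different $g$'s. As in Step 3, each pair of $g$'s accounts for at most one such coincidence. Hence
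$$\dim R_2\ge \dim A_2+rs-\binom s2 .$$
On the other hand, $S_2/S_1I_1$ is the space of quadrics in $r+s$ variables, so
$$\dim R_2+\beta_2=\dim A_2+rs+\binom{s+1}2 .$$
Subtracting gives $\beta_2\le s^2\le h^2$. $\square$

As noted in [1], the ideal $(x_1,\dots,x_h)\cap(x_{h+1},\dots,x_{2h})$ has exactly $h^2$ quadratic generators.

## 4. The exponent must grow exponentially

**Proposition 3.** *For every field $k$ and all integers $a,s\ge2$, there is a homogeneous prime $P$ in a standard graded polynomial ring over $k$ with*
$$\operatorname{ht}P\le(s+1)\,a^{2^s}\qquad\text{and}\qquad\beta_{\le 2s+1}(P)\ge a^{3^s}.$$

Letting $a\to\infty$, we see that any bound $\beta_{\le j}\le C_j\,h^{e_j}$ valid for all primes must have $e_{2s+1}\ge(3/2)^s$. For example, no bound of the form $C_jh^j$ holds for all $j$.

The construction packs many forms as the coefficients of one form, in the spirit of McCullough's examples [5]. It then passes to a prime through a Rees algebra, as in [6] and [7].

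*Proof.* **Packing.** Let $b\ge2$. Let $Q$ be an ideal of a polynomial ring $T$, generated by forms of degrees $2,\dots,e$, with at most $b^3$ in each degree. Split the generators of each degree into at most $b^2$ batches $(q_1,\dots,q_b)$, padding with zeros. In $T'=T[u_1,\dots,u_b,v_1,\dots,v_b]$, let $Q'$ be generated by
$$u_iv_l\ \ (i\ne l),\qquad u_iv_i-u_1v_1\ \ (i>1),\qquad \sum_i u_iq_i\ \ \text{(one for each batch)}.$$
These forms have degrees $2,\dots,e+1$, with at most $b^2$ in each degree. We claim that
$$Q':u_1v_1=QT'+(u_1,\dots,u_b,v_1,\dots,v_b). \tag{5}$$

Modulo $Q'$, for $l\neq i$ we have $u_iu_1v_1\equiv u_iu_lv_l\equiv0$, and likewise $v_iu_1v_1\equiv0$. Also $u_1v_1q_l\equiv v_l\sum_iu_iq_i\equiv0$. This proves the inclusion $\supseteq$.

For the converse, let $\tau:T'\to T$ be the $T$-linear map that sends each $u_iv_i$ to $1$ and every other monomial in the $u$'s and $v$'s to $0$. Checking monomial multiples of the generators shows that $\tau(Q')\subseteq Q$. Since $\tau(u_1v_1f)=f|_{u=v=0}$, equation (5) follows.

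**Iteration.** Put $N=a^{3^s}$. Start with $(x_1^2,\dots,x_N^2)\subset k[x_1,\dots,x_N]$ and pack $s$ times. After $i$ packings there are at most $a^{2^i3^{s-i}}$ generators in each degree. We end with a polynomial ring $T$ and an ideal $Q=(q_1,\dots,q_h)$, where $h\le(s+1)a^{2^s}$ and the degrees $d_i=\deg q_i$ satisfy $2\le d_i\le s+2\le2s$.

Let $g$ be the product of the $s$ monomials $u_1v_1$, one from each packing. Then $\deg g=2s$, and (5) gives
$$Q:g=(x_1^2,\dots,x_N^2)+(\text{all added variables}). \tag{6}$$

**The prime.** Let $P$ be the kernel of the $T[w]$-algebra map
$$T[w,Y_0,\dots,Y_h]\to T[w,\theta],\qquad Y_0\mapsto g\theta,\quad Y_i\mapsto w^{2s-d_i}q_i\theta\quad(i\ge1).$$
It is prime, and it has height $h$ by comparison of transcendence degrees. It is contained in $(Y_0,\dots,Y_h)$ and is homogeneous in the $Y$'s. It is also homogeneous in the standard grading, because all the coefficients of $\theta$ have degree $2s$.

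For $F\in P$, viewed as a polynomial in the $Y$'s, let $c(F)\in T$ be the coefficient of the monomial $Y_0$, evaluated at $w=1$. Then $c(F)\in Q:g$, and $c(HF)=H|_{Y=0,\,w=1}\cdot c(F)$ for every polynomial $H$.

For each $l$, write $x_l^2g=\sum_i p_{li}q_i$ with $p_{li}$ homogeneous of degree $2s+2-d_i$. Then
$$F_l=w^{2s-2}x_l^2\,Y_0-\sum_i w^{d_i-2}p_{li}\,Y_i$$
lies in $P$, has degree $2s+1$, and satisfies $c(F_l)=x_l^2$.

Now apply $c$ to the minimal generators of $P$ of degree at most $2s+1$. Their images generate an ideal that contains every $x_l^2$ and lies in $Q:g$. Set the added variables to zero. By (6), we obtain $\beta_{\le2s+1}(P)$ elements that generate $(x_1^2,\dots,x_N^2)\subset k[x_1,\dots,x_N]$. This ideal needs $N$ generators, so $\beta_{\le 2s+1}(P)\ge N$. $\square$
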